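\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\def\P{{\mathbf P}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\Re{{\rm Re}\,}
\begin{document}

\begin{center}
{\Large\bf CONTRACTIONS OF PROJECTIVE SPACE AND}

{\Large\bf POSITIVE BISECTIONAL CURVATURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether a compact K\"ahler manifold with bisectional curvature at least that of the Fubini-Study metric is the image of $\P^n$ under a $1$-Lipschitz diffeomorphism that preserves the K\"ahler form up to scale. We prove this, in every dimension, for all toric metrics and for all metrics in a neighborhood of them. Near the Fubini-Study metric a bound on the holomorphic sectional curvature suffices. We also obtain E. Milman's contraction property for toric Sasakian spheres whose cones have nonnegative bisectional curvature.
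\end{abstract}

\section{Introduction}

Let $(X,g)$ be a compact K\"ahler manifold of complex dimension $n$, with K\"ahler form $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$ and line element $g_{i\bar j}dz^id\bar z^j$. We write $BK\ge1$ if
\[
R(v,\bar v,w,\bar w)\ \ge\ |v|^2|w|^2+|g(v,\bar w)|^2\qquad\hbox{for all } v,w\in T^{1,0}X,
\]
and $H\ge2$ if this holds whenever $v=w$. The Fubini-Study metric $\omega_{FS}=\ddb\log|z|^2$ on $\P^n$ gives equality.

If $BK\ge1$ then $X$ is biholomorphic to $\P^n$, by the theorem of Mori \cite{Mr} and Siu-Yau \cite{SY}. The K\"ahler-Ricci flow keeps the bisectional curvature positive \cite{B,Mk} and deforms $g$ to a multiple of a Fubini-Study metric \cite{CT}. The problem of proving this convergence without first identifying $X$ was studied by Phong-Song-Sturm-Weinkove \cite{PSSW}, Chen-Sun-Tian \cite{CST} and He-Sun \cite{HS}. These results determine the complex manifold and the limit of the flow, but they give no sharp comparison of $g$ itself with $g_{FS}$. Li-Wang \cite{LW} showed that the diameter and the volume of $g$ are at most those of $g_{FS}$. We consider a much stronger comparison. Set $\mu=({\rm Vol}(g)/{\rm Vol}(g_{FS}))^{1/n}$.

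\quad (C) \ There is a diffeomorphism $T:\P^n\to X$ with $T^*\omega=\mu\,\omega_{FS}$ and $T^*g\le g_{FS}$.

Such a map preserves the normalized volume measures. Evaluating $T^*\omega$ on a pair $V,JV$ shows that it also satisfies $T^*g\ge\mu^2g_{FS}$. The question is whether $BK\ge1$ implies (C). A Ricci bound is not enough: for $n\ge2$ the product metric on $(\P^1)^n$ with ${\rm Ric}=(n+1)\omega$ has larger diameter than $g_{FS}$.

The model for (C) is Caffarelli's contraction theorem for the Gaussian measure \cite{Ca} (see also \cite{KM}). E. Milman \cite{Mi} conjectured that a metric on $S^d$ with ${\rm Ric}\ge d-1$ is the image of the round metric under a contraction that preserves volume up to a constant. Perturbative results are in \cite{GS}. The conjecture was proved for $d=2$ by Aryan-Han-Zhu \cite{AHZ}, which is the case $n=1$ of our question with $T$ a bi-Lipschitz homeomorphism. It was disproved for $d\ge4$ by Aryan \cite{A}, with metrics arbitrarily close to the round one. We know of no earlier result on (C) for $n\ge2$.

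We call $g$ \emph{toric} if an $n$-dimensional torus acts effectively on $X$ by holomorphic isometries. Our first theorem involves no upper curvature bound and no lower volume bound.

\begin{theorem}\label{t1}
Every toric K\"ahler metric with $BK\ge1$ satisfies (C). Unless the metric is isometric to $g_{FS}$, the map $T$ can be chosen with Lipschitz constant strictly less than $1$.
\end{theorem}

The second requires no symmetry, and uses only the holomorphic sectional curvature.

\begin{theorem}\label{t2}
There is a $C^{5n+30}$ neighborhood of $\omega_{FS}$ in which every K\"ahler metric on $\P^n$ with $H\ge2$ satisfies (C).
\end{theorem}

Note that $1-\mu$ may be arbitrarily small compared with the size of the neighborhood, so Theorem \ref{t2} is not a consequence of continuity. The two theorems combine as follows.

\begin{corollary}\label{c1}
(i) In the space of K\"ahler metrics on $\P^n$ with $BK\ge1$, with the $C^\infty$ topology, condition (C) holds on an open set containing all the toric metrics.

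(ii) Let $g(t)$ be the normalized K\"ahler-Ricci flow on a compact manifold starting at any metric of positive bisectional curvature. For all large $t$, every constant multiple of $g(t)$ with $H\ge2$ satisfies (C).
\end{corollary}

Condition (C) transfers isoperimetric, spectral and functional inequalities from $\P^n$ to $X$ with no loss in the constants; see Corollary \ref{c2}.

Our last theorem concerns Milman's original setting. Let $N\ge2$. A \emph{toric cone potential} with weights $\beta_1,\dots,\beta_N>0$ is a smooth, positive, strictly plurisubharmonic function $\rho$ on $\C^N\setminus0$ which depends only on $|z_1|,\dots,|z_N|$ and satisfies
\begin{equation}\label{hom}
\rho(e^{\beta_1s}z_1,\dots,e^{\beta_Ns}z_N)=e^{2s}\rho(z),\qquad s\in\R.
\end{equation}
The K\"ahler metric $\ddb\rho$ is a cone $dr^2+r^2g_\Sigma$ with $r^2=\rho$. Its link $\Sigma=\{\rho=1\}$ is a toric Sasakian sphere.

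\begin{theorem}\label{t3}
Let $\rho$ be a toric cone potential such that $\ddb\rho$ has nonnegative bisectional curvature. Then there is a $1$-Lipschitz diffeomorphism from the unit sphere $S^{2N-1}$ onto $(\Sigma,g_\Sigma)$ with constant Jacobian $1/(\beta_1\cdots\beta_N)$.
\end{theorem}

The hypothesis holds when $g_\Sigma$ has sectional curvature at least $1$, and it implies ${\rm Ric}(g_\Sigma)\ge2N-2$.

We do not prove (C) for all metrics with $BK\ge1$. For $n\ge2$ that question remains open.

The main step for Theorems \ref{t1} and \ref{t3} is a sign property: under nonnegative bisectional curvature, any two of the coordinate rotation fields make an angle of at least $\pi/2$. This is proved in Section 2. Theorems \ref{t3}, \ref{t1} and \ref{t2} are proved in Sections 3, 4 and 5, and Section 6 contains the corollaries.

\section{Bounds for the Gram matrix of the torus}

In this section $\rho$ is as in Theorem \ref{t3}. By Whitney's theorem on even functions, $\rho=F(|z_1|^2,\dots,|z_N|^2)$ with $F$ smooth away from the origin, up to the boundary of the orthant. On $(\C^*)^N$ write $z_a=e^{y_a/2+\sqrt{-1}\theta_a}$. We let $\partial_a$, and subscripts on $\rho$, denote derivatives in $y_a$. Put
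\[
x_a=\rho_a,\qquad G_{ab}=\rho_{ab},\qquad U=G^{-1}.
\]
Thus $G$ is the Gram matrix of the fields $\partial/\partial\theta_a$. In the action-angle coordinates $(x,\theta)$ of \cite{G,Ab}, the K\"ahler form and the metric are
\begin{equation}\label{aa}
\sum_a dx_a\wedge d\theta_a,\qquad \tfrac14U(dx,dx)+G(d\theta,d\theta).
\end{equation}
Differentiating (\ref{hom}) gives
\begin{equation}\label{euler}
\sum_a\beta_ax_a=\rho,\qquad \sum_bG_{ab}\beta_b=x_a.
\end{equation}
We write $e_1,\dots,e_N$ for the standard basis of $\R^N$.

\begin{lemma}\label{l1}
At each point of $(\C^*)^N$, for each index $a$ and each $w\in\R^N$:

(i) $(\partial_aG)(w,w)\le G(w,w)$;

(ii) $(\partial_aG)(w,w)\le0$ if $G(w,e_a)=0$.
\end{lemma}
{\it Proof of Lemma \ref{l1}:} If $\alpha$ is a holomorphic $1$-form with metric dual $\alpha^\sharp\in T^{1,0}$, then
\[
\partial\bar\partial|\alpha|^2(v,\bar v)=|\nabla_v\alpha|^2+R(v,\bar v,\alpha^\sharp,\overline{\alpha^\sharp})\ge0 .
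\]
Let $\xi\in\R^N$ be the value of $Gw$ at the given point, and let $\alpha=\sum_c\xi_c\,dz_c/z_c$. Then $|\alpha|^2=U(\xi,\xi)$. At the given point $U(\xi,\xi)=G(w,w)$ and $(\partial_aU)(\xi,\xi)=-(\partial_aG)(w,w)$.

Let $z_a$ range over $\C$, with the other coordinates fixed. This line avoids the origin, and $z_a\alpha$ is holomorphic near it. So $e^{y_a}U(\xi,\xi)$ is a radial subharmonic function on $\C$, and it is therefore nondecreasing in $y_a$. This gives (i). In case (ii) we have $\xi_a=0$, so $\alpha$ itself is holomorphic near the line, and $U(\xi,\xi)$ is nondecreasing in $y_a$. Q.E.D.

The next lemma is the sign property mentioned in the introduction.

\begin{lemma}\label{l2}
We have $G_{aa}\le x_a$ for all $a$, and $G_{ab}\le0$ for all $a\ne b$.
\end{lemma}
{\it Proof of Lemma \ref{l2}:} We vary $y_a$ and keep the other coordinates fixed. By Lemma \ref{l1}(i), $\partial_a(G_{aa}-x_a)=\partial_aG_{aa}-G_{aa}\le0$. Both $G_{aa}$ and $x_a$ tend to $0$ as $y_a\to-\infty$, and the first inequality follows.

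For the second, let $\lambda=G_{ab}/G_{bb}$ and $w=e_a-\lambda e_b$, so that $G(w,e_b)=0$. Lemma \ref{l1}(ii), for the index $b$, gives
\[
\rho_{aab}-2\lambda\rho_{abb}+\lambda^2\rho_{bbb}\le0 .
\]
Since $\rho_{aab}=\partial_aG_{ab}$, this is a linear differential inequality in the variable $y_a$:
\[
\partial_aG_{ab}\le\kappa\,G_{ab},\qquad \kappa=\frac{2\rho_{abb}-\lambda\rho_{bbb}}{G_{bb}}.
\]
As $y_a\to-\infty$, the smoothness of $F$ shows that $G_{ab}$ and $\rho_{abb}$ are $O(e^{y_a})$ and that $\rho_{bbb}$ is bounded. Also $G_{bb}$ has a positive limit, since $z_b\neq0$. Hence $\kappa=O(e^{y_a})$. The function $G_{ab}\exp(-\int_{-\infty}^{y_a}\kappa)$ is nonincreasing and tends to $0$ at $-\infty$, so it is nonpositive. Q.E.D.

We can now bound $G$ on both sides by diagonal matrices.

\begin{lemma}\label{l3}
For all $\xi\in\R^N$,
\[
\sum_a\frac{x_a}{\beta_a}\,\xi_a^2\ \le\ G(\xi,\xi)\ \le\ \sum_a\Big(2-\frac1{\beta_a}\Big)x_a\,\xi_a^2 .
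\]
\end{lemma}
{\it Proof of Lemma \ref{l3}:} By (\ref{euler}) and Lemma \ref{l2},
\begin{equation}\label{row}
\sum_{b\ne a}|G_{ab}|\frac{\beta_b}{\beta_a}=G_{aa}-\frac{x_a}{\beta_a}.
\end{equation}
Comparing coefficients, we obtain
\begin{equation}\label{graph}
G(\xi,\xi)=\sum_a\frac{x_a}{\beta_a}\xi_a^2+\sum_{a<b}|G_{ab}|\,\beta_a\beta_b\Big(\frac{\xi_a}{\beta_a}-\frac{\xi_b}{\beta_b}\Big)^2 ,
\end{equation}
which gives the lower bound. By (\ref{row}) and the inequality $(s-t)^2\le2s^2+2t^2$, the last sum is at most $2\sum_a(G_{aa}-x_a/\beta_a)\xi_a^2$. Since $G_{aa}\le x_a$, this gives the upper bound. Q.E.D.

\section{Proof of Theorem 3}

Let $F_a$ be the derivative of $F$ in its $a$th variable, so that $x_a=|z_a|^2F_a$. We claim that $F_a>0$ on $\C^N\setminus0$. If some coordinate other than $z_a$ is nonzero, this holds because $\rho$ is a radial, strictly subharmonic function of $z_a\in\C$. Otherwise it follows from $\beta_ax_a=\rho$. We may therefore define a smooth map
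\[
\Psi:\C^N\setminus0\to\C^N\setminus0,\qquad \Psi(z)=w,\qquad w_a=z_a\sqrt{\beta_aF_a}.
\]
Write $p_a=|w_a|^2$. Then $p_a=\beta_ax_a$ and $\arg w_a=\theta_a$.

\begin{lemma}\label{l4}
The map $\Psi$ restricts to a diffeomorphism $\Sigma\to S^{2N-1}$ with constant Jacobian $\beta_1\cdots\beta_N$.
\end{lemma}
{\it Proof of Lemma \ref{l4}:} By (\ref{aa}) and (\ref{euler}),
\begin{equation}\label{symp}
\Psi^*\Big(\sum_a\beta_a^{-1}\sqrt{-1}\,dw_a\wedge d\bar w_a\Big)=\ddb\rho,\qquad |\Psi|^2=\rho .
\end{equation}
These hold on $(\C^*)^N$, and so everywhere by continuity. Hence $\Psi$ is a local diffeomorphism with Jacobian $\beta_1\cdots\beta_N$. It preserves the radius, and it takes the dilations in (\ref{hom}) to Euclidean dilations. So its restriction $\Sigma\to S^{2N-1}$ is a local diffeomorphism with the same Jacobian. As $\Sigma$ is compact and connected and $S^{2N-1}$ is simply connected, it is a diffeomorphism. Q.E.D.

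{\it Proof of Theorem \ref{t3}:} The Euclidean metric in the variables $w$ is $\sum_a(dp_a^2/4p_a+p_a\,d\theta_a^2)$. By Lemma \ref{l3},
\[
U(dx,dx)\le\sum_a\frac{\beta_a\,dx_a^2}{x_a}=\sum_a\frac{dp_a^2}{p_a},
\]
\begin{equation}\label{ang}
G(d\theta,d\theta)\le\sum_a\frac1{\beta_a}\Big(2-\frac1{\beta_a}\Big)p_a\,d\theta_a^2\le\sum_ap_a\,d\theta_a^2 .
\end{equation}
In view of (\ref{aa}), the differential of $\Psi^{-1}$ has norm at most $1$ on a dense set, and hence everywhere. Its restriction to $S^{2N-1}$ is the required map. Q.E.D.

{\bf Remark} \ For $0<\mu<1$, the singular potential $\rho=\sum|z_a|^{2\mu}$ is flat on $(\C^*)^N$ and attains the lower bound of Lemma \ref{l3} at every point. In this case $\Psi$ is the Mazur map from $\ell_{2\mu}$ to $\ell_2$.

\section{Proof of Theorem 1}

By \cite{Mr,SY} we may assume $X=\P^n$. Every compact $n$-torus in $PGL(n+1,\C)$ is conjugate to the diagonal one. So we may assume that $\omega=\mu(\omega_{FS}+\ddb\varphi)$, with $\varphi$ invariant under the diagonal torus. Let $N=n+1$ and
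\[
\rho=|z|^{2\mu}e^{\mu\varphi}.
\]

We include the following standard computation for completeness.

\begin{lemma}\label{l5}
The function $\rho$ is a toric cone potential with all weights equal to $1/\mu$, and $\ddb\rho$ has nonnegative bisectional curvature. The projection $\Sigma\to(X,g)$ is a Riemannian submersion, and it pulls $\omega$ back to $\ddb\rho|_\Sigma$.
\end{lemma}
{\it Proof of Lemma \ref{l5}:} By homogeneity it suffices to work at a point of $\Sigma$. Choose holomorphic normal coordinates $\zeta$ at its image in $X$, and a local holomorphic section $s$ of $\C^N\setminus0\to X$ through the point, such that
\[
\log\rho(s(\zeta))=|\zeta|^2-\tfrac14R_{i\bar jk\bar l}\zeta^i\bar\zeta^j\zeta^k\bar\zeta^l+O(|\zeta|^5).
\]
Give the point $\lambda s(\zeta)$, for $\lambda$ near $1$, the holomorphic coordinates $\eta^0=\lambda^\mu$ and $\eta=\lambda^\mu\zeta$. Then, up to terms of order five at $(\eta^0,\eta)=(1,0)$,
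\[
\rho=|\eta^0|^2+|\eta|^2+\tfrac12|\eta|^4-\tfrac14R_{i\bar jk\bar l}\eta^i\bar\eta^j\eta^k\bar\eta^l .
\]
At this point the cone metric is Euclidean. Its curvature components with an index $0$ vanish, and the others are $R_{i\bar jk\bar l}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}$. The tangent space of $\Sigma$ is $\{\Re d\eta^0=0\}$, and the fiber direction is $\{d\eta=0\}$. All the assertions follow. Q.E.D.

The map $\Psi$ commutes with multiplication by unit scalars, so $\Psi^{-1}$ descends to a diffeomorphism $T:\P^n\to X$. Both $S^{2N-1}\to\P^n$ and $\Sigma\to X$ are Riemannian submersions, so $T$ is $1$-Lipschitz by Theorem \ref{t3}. Restricting (\ref{symp}) to $\Sigma$ gives $T^*\omega=\mu\,\omega_{FS}$. This proves (C). It follows that $\mu\le1$, and that $T$ is an isometry if $\mu=1$.

Assume for the rest of the section that $\mu<1$. We need two more lemmas to show that $T$ is a strict contraction.

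\begin{lemma}\label{l6}
At each point of $(\C^*)^N$, the graph on $\{1,\dots,N\}$ whose edges are the pairs with $G_{ab}<0$ is connected.
\end{lemma}
{\it Proof of Lemma \ref{l6}:} Split the indices into nonempty sets $A$ and $B$, and write $e_A=\sum_{a\in A}e_a$ and $e_B=\sum_{b\in B}e_b$. Let $k(s)$ be the value of $G(e_A,e_B)$ at $y+se_A$. By Lemma \ref{l2}, $k\le0$, and we must show that $k<0$.

By (\ref{euler}), $k=\mu\sum_{a\in A}x_a-G(e_A,e_A)$. Along our line, $\rho=f(e^s)$ with $f$ smooth at $0$, and $f'(0)>0$ by strict plurisubharmonicity. Hence
\[
k(s)=(\mu-1)f'(0)e^s+O(e^{2s}),
\]
which is negative when $s$ is very negative.

Write $e_A=w+w'$, where $w'$ is the $G$-orthogonal projection of $e_A$ to the span of the $e_b$ with $b\in B$. Each $G(e_A,e_b)$ with $b\in B$ lies in $[k,0]$. So on a compact interval of values of $s$ we have $|w'|\le C|k|$. The symmetry of $\rho_{abc}$ and Lemma \ref{l1}(ii) now give, on that interval,
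\[
k'=\sum_{b\in B}(\partial_bG)(e_A,e_A)\le\sum_{b\in B}(\partial_bG)(w,w)+C'|k|\le-C'k .
\]
Thus once $k$ is negative it remains so. Q.E.D.

On $\Sigma$ we have $x_a=\mu p_a$ and $\sum p_a=1$. Put
\[
Q(\xi)=\sum_{a<b}|G_{ab}|(\xi_a-\xi_b)^2,\qquad {\rm Var}_p(\xi)=\min_{t\in\R}\sum_ap_a(\xi_a-t)^2 .
\]

\begin{lemma}\label{l7}
There is a constant $c>0$ such that $Q(\xi)\ge c\,{\rm Var}_p(\xi)$ on $\Sigma$, for all $\xi\in\R^N$.
\end{lemma}
{\it Proof of Lemma \ref{l7}:} By compactness it is enough to prove this near a given point $q\in\Sigma$. For $a\ne b$ we have $G_{ab}=|z_a|^2|z_b|^2F_{ab}$. Hence $|G_{ab}|=c_{ab}\,p_ap_b$, where the $c_{ab}\ge0$ are continuous on $\Sigma$.

Let $I$ be the set of indices with $p_a(q)>0$. The submanifold $\C^I\setminus0$ is the fixed set of a group of isometries. It is thus totally geodesic, and has nonnegative bisectional curvature. If $|I|\ge2$ we apply Lemma \ref{l6} to it. So in all cases the pairs in $I$ with $c_{ab}(q)>0$ form a connected graph on $I$.

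If $a\notin I$ then $G_{aa}/x_a\to1$ at $q$. Dividing (\ref{row}) by $p_a$ gives $\sum_{b\in I}c_{ab}p_b=\mu(1-\mu)>0$ at $q$. So there is an index $b(a)\in I$ with $c_{a\,b(a)}(q)>0$.

Fix $b_0\in I$. Near $q$ we obtain, with positive constants $c_1$ and $c_2$,
\[
Q(\xi)\ge c_1\Big(\sum_{b\in I}(\xi_b-\xi_{b_0})^2+\sum_{a\notin I}p_a(\xi_a-\xi_{b(a)})^2\Big)\ge c_2\sum_ap_a(\xi_a-\xi_{b_0})^2 .
\]
The last sum is at least ${\rm Var}_p(\xi)$. Q.E.D.

{\it Proof of Theorem \ref{t1}:} Only the strict inequality remains. By (\ref{graph}) and Lemma \ref{l7}, $G(\xi,\xi)\ge(\mu^2+c){\rm Var}_p(\xi)$ on $\Sigma$. A tangent vector to the sphere has $\sum dp_a=0$, so
\[
U(dx,dx)=\sup_\xi\Big(2\mu\sum_a\xi_a\,dp_a-G(\xi,\xi)\Big)\le\frac{\mu^2}{\mu^2+c}\sum_a\frac{dp_a^2}{p_a}.
\]
In (\ref{ang}) the factor is $\mu(2-\mu)<1$. Hence $\Psi^{-1}|_{S^{2N-1}}$, and with it $T$, has Lipschitz constant less than $1$. Q.E.D.

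\section{Proof of Theorem 2}

Here the map comes from Moser's argument \cite{Mo}. Its distortion is controlled by the $(2,0)$ part of the Hessian of the potential. For a real function $\varphi$ and a K\"ahler metric $g$, write
\[
\|\nabla\nabla\varphi\|_g=\sup\{|v^iv^j\nabla_i\nabla_j\varphi| : v\in T^{1,0}X,\ |v|_g=1\}.
\]

\begin{lemma}\label{l8}
Let $\omega_t=\omega_0+t\ddb\varphi$, for $0\le t\le1$, be K\"ahler forms on a compact manifold, with metrics $g_t$. Then there is a diffeomorphism $S$ with
\[
S^*\omega_1=\omega_0,\qquad S^*g_1\le\exp\Big(\int_0^1\|\nabla\nabla\varphi\|_{g_t}\,dt\Big)\,g_0 .
\]
\end{lemma}
{\it Proof of Lemma \ref{l8}:} Let $Z_t$ be the real vector field with $(1,0)$ part $-\frac12g_t^{i\bar j}\varphi_{\bar j}\,\partial/\partial z^i$, and let $S_t$ be its flow. Then $L_{Z_t}\omega_t=-\ddb\varphi$, so $S_t^*\omega_t=\omega_0$. For a real vector $V=v+\bar v$,
\[
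(\partial_tg_t+L_{Z_t}g_t)(V,V)=-\Re(v^iv^j\nabla_i\nabla_j\varphi),
\]
where $\nabla$ is the connection of $g_t$. Integrate in $t$ and take $S=S_1$. Q.E.D.

We estimate $\nabla\nabla\varphi$ one projective line at a time. On $\P^1$, with affine coordinate $z$, let
\[
\gamma=(1+|z|^2)^{-2},\qquad \Delta=\gamma^{-1}\partial_z\partial_{\bar z},\qquad d\sigma=\pi^{-1}\gamma\,dA,\qquad K(z)=\frac{\bar z}{z\,(1+|z|^2)},
\]
where $dA$ is Lebesgue measure. Then $\sigma$ is a probability measure. The following is a form of the Cauchy-Pompeiu formula.

\begin{lemma}\label{l9}
For every smooth function $\varphi$ on $\P^1$,
\[
\varphi_{zz}(0)=\int_{\P^1}K\,\Delta(\Delta+2)\varphi\,d\sigma .
\]
\end{lemma}
{\it Proof of Lemma \ref{l9}:} Let $P=\varphi_{zz}-(\log\gamma)_z\varphi_z$ be the covariant second derivative. Then $P(0)=\varphi_{zz}(0)$, and $P=O(|z|^{-4})$ at infinity. From $(\log\gamma)_{z\bar z}=-2\gamma$ we get $P_{\bar z}=\gamma\,\partial_z(\Delta+2)\varphi$. The function $K$ is bounded, is $O(|z|^{-2})$ at infinity, and satisfies $K_{\bar z}=\gamma/z$. Integration by parts therefore produces no boundary terms at $0$ or $\infty$, and the right hand side equals
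\[
\frac1\pi\int_\C K\,\partial_{\bar z}(\gamma^{-1}P_{\bar z})\,dA=-\frac1\pi\int_\C\frac{P_{\bar z}}z\,dA=P(0).
\]
Q.E.D.

The point of the next lemma is that the coefficient of $m$ is exactly $1$, and that there is a definite gain beyond it.

\begin{lemma}\label{l10}
Let $\varphi$ be a smooth real function on $\P^1$ and let $m\in\R$ and $\Lambda>0$. Suppose that $M=m-\frac12\Delta(\Delta+2)\varphi$ satisfies $0\le M\le\Lambda$. Then $m\ge0$, and for an absolute constant $c>0$,
\[
|\varphi_{zz}(0)|\le m-c\,m^3/\Lambda^2 .
\]
\end{lemma}
{\it Proof of Lemma \ref{l10}:} We have $\int M\,d\sigma=m$, so $m\ge0$. The function $|K|-\frac12$ is annihilated by $\Delta+2$, so $\int|K|M\,d\sigma=m/2$. Since $\int K\,d\sigma=0$, Lemma \ref{l9} gives $\varphi_{zz}(0)=-2\int KM\,d\sigma$. Hence for every real $\alpha$,
\[
\Re\big(e^{\sqrt{-1}\alpha}\varphi_{zz}(0)\big)=m-2\int hM\,d\sigma,\qquad h=|K|\big(1+\cos(\alpha-2\arg z)\big)\ge0 .
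\]
Under $\sigma$, the variables $|K|\in[0,1]$ and $\arg z$ are independent and uniformly distributed. So for $t\ge0$,
\[
\sigma\{h\le t\}\le\int_0^1C\sqrt{t/q}\,dq=2C\sqrt t ,
\]
with $C$ absolute. Choose $t$ so that $2C\sqrt t\,\Lambda=m/2$. Then at least half of the mass of $M\,d\sigma$ lies in $\{h>t\}$. Thus $2\int hM\,d\sigma\ge tm=m^3/(16C^2\Lambda^2)$. Q.E.D.

{\it Proof of Theorem \ref{t2}:} Let $k=5(n+6)$. Constants below depend only on $n$, and norms are taken with respect to $g_{FS}$. Write
\[
\omega=\mu\,\omega_\varphi,\qquad \omega_\varphi=\omega_{FS}+\ddb\varphi,\qquad \int\varphi\,\omega_{FS}^n=0 .
\]
By shrinking the neighborhood, we can make $|1-\mu|$ and $\|\varphi\|_{C^k}$ as small as we wish.

We first fix the gauge. The eigenvalues of $-g_{FS}^{i\bar j}\partial_i\partial_{\bar j}$ are $j(j+n)$, $j\ge0$. Let $E$ be the real eigenspace for $n+1$. For $h\in E$, the time-one flow $\tau_h$ of the gradient of $h$ is an automorphism of $\P^n$. Consider the $E$-component of the potential of $\tau_h^*\omega_\varphi$, as a function of $(h,\varphi)\in E\times C^k$. It is $C^1$, and its derivative in $h$ at $(0,0)$ is a nonzero multiple of the identity. By the implicit function theorem it vanishes for some $h$ that tends to $0$ with $\varphi$. After replacing $\omega$ by $\tau_h^*\omega$, we may assume that $\varphi\perp E$, with $\|\varphi\|_{C^k}$ still small. The identity
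\[
\int|\nabla_i\nabla_j\varphi|^2\,\omega_{FS}^n=\int\big((g_{FS}^{i\bar j}\varphi_{i\bar j})^2-(n+1)\,g_{FS}^{i\bar j}\varphi_i\varphi_{\bar j}\big)\,\omega_{FS}^n
\]
then gives $\|\varphi\|_{L^2}\le C\|\nabla\nabla\varphi\|_{g_{FS}}$. Put $\delta=\|\varphi\|_{C^5}$. By Sobolev embedding and interpolation,
\begin{equation}\label{interp}
\delta\le C\|\varphi\|_{H^{n+6}}\le C\|\varphi\|_{L^2}^{4/5}\|\varphi\|_{H^k}^{1/5}\le C\|\nabla\nabla\varphi\|_{g_{FS}}^{4/5}.
\end{equation}

Next we use the curvature hypothesis. Let $v$ be a unit $(1,0)$ vector, and let $L$ be the projective line tangent to it. Identify $L$ isometrically with $\P^1$ so that $v=\partial/\partial z$ at $z=0$. The metric induced on $L$ by $\omega_\varphi$ is $\gamma(1+\Delta\varphi)|dz|^2$, where $\Delta$ acts on $\varphi|_L$. Its curvature, in the normalization of the introduction, is
\[
\frac{2-\Delta\log(1+\Delta\varphi)}{1+\Delta\varphi}=2-\Delta(\Delta+2)\varphi+O(\delta^2).
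\]
The line $L$ is totally geodesic for $\omega_{FS}$, so its second fundamental form for $\omega_\varphi$ is $O(\delta)$. The holomorphic sectional curvature of $\omega_\varphi$ is at least $2\mu$. The Gauss equation therefore gives a constant $C_1$, independent of $L$, such that
\[
M:=m-\tfrac12\Delta(\Delta+2)\varphi\ge0\quad\hbox{on }L,\qquad\hbox{where}\quad m=1-\mu+C_1\delta^2 .
\]
Again because $L$ is totally geodesic, $v^iv^j\nabla_i\nabla_j\varphi=\varphi_{zz}(0)$. So Lemma \ref{l10} gives $m\ge0$ and $\|\nabla\nabla\varphi\|_{g_{FS}}\le m$. By (\ref{interp}),
\begin{equation}\label{delta}
\delta\le Cm^{4/5}.
\end{equation}
If $m=0$ then $\varphi=0$ and $\mu=1$, and there is nothing to prove. Otherwise (\ref{delta}) gives $M\le m+C\delta\le Cm^{4/5}$, and a second application of Lemma \ref{l10} yields
\begin{equation}\label{gain}
\|\nabla\nabla\varphi\|_{g_{FS}}\le m-c\,m^{7/5}.
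\end{equation}

Finally, apply Lemma \ref{l8} with $\omega_0=\omega_{FS}$, and call the resulting map $T$. Then $T^*\omega=\mu\,\omega_{FS}$. The metrics $g_t$ and their connections differ from those of $g_{FS}$ by $O(\delta)$, so $\|\nabla\nabla\varphi\|_{g_t}\le\|\nabla\nabla\varphi\|_{g_{FS}}+C\delta^2$. Also $\log\mu\le\mu-1=-m+C_1\delta^2$. By (\ref{delta}) and (\ref{gain}),
\[
T^*g\le\exp\big(\log\mu+m-c\,m^{7/5}+C\delta^2\big)\,g_{FS}\le\exp\big(-c\,m^{7/5}+Cm^{8/5}\big)\,g_{FS}.
\]
If the neighborhood is small enough then $m$ is small, and the exponent is negative. Q.E.D.

\section{Consequences}

{\it Proof of Corollary \ref{c1}:} For (i), let $\omega$ be toric with $BK\ge1$. If $\mu=1$, then $\omega$ is K\"ahler-Einstein by Theorem \ref{t1}. So it is the pull-back of $\omega_{FS}$ by an automorphism \cite{BM}, and Theorem \ref{t2} applies. If $\mu<1$, take the map $T$ of Theorem \ref{t1}, which has Lipschitz constant less than $1$. A K\"ahler form near $\omega$ can be written as $\omega'=a(\omega+\ddb\varphi)$, with $a$ near $1$ and $\varphi$ small. Lemma \ref{l8} gives a diffeomorphism $S$ with $S^*\omega'=a\omega$, whose Lipschitz constant tends to $1$ as $\omega'\to\omega$. Then $S\circ T$ verifies (C) for $\omega'$.

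For (ii), the flow converges in $C^\infty$ to a K\"ahler-Einstein metric on $X=\P^n$ (see \cite{CT}, or Theorem 1 of \cite{PSSW}). By \cite{BM}, after a fixed automorphism the limit is a multiple of $g_{FS}$. Let $\hat g(t)$ be the multiple of $g(t)$ whose least holomorphic sectional curvature is $2$. Then $\hat g(t)\to g_{FS}$ in $C^\infty$, so $\hat g(t)$ satisfies (C) for large $t$ by Theorem \ref{t2}. Any other multiple with $H\ge2$ is smaller, and satisfies (C) with the same map. Q.E.D.

We end with the comparison theorems that follow from (C). The argument is the contraction principle of \cite{Mi}. Let $\nu$ and $\nu_{FS}$ be the normalized volume measures, let $A_r$ denote the $r$-neighborhood of a set $A$, and let $\lambda_j$ be the $j$th positive eigenvalue of the Laplacian.

\begin{corollary}\label{c2}
Let $g$ be any of the metrics shown to satisfy (C) in Theorem \ref{t1}, Theorem \ref{t2} or Corollary \ref{c1}.

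(i) For each Borel set $A\subset X$ there is a Borel set $A'\subset\P^n$ with $\nu_{FS}(A')=\nu(A)$ and $\nu_{FS}(A'_r)\le\nu(A_r)$ for all $r>0$. In particular the isoperimetric profile of $(X,g,\nu)$ is at least that of $(\P^n,g_{FS},\nu_{FS})$.

(ii) Every Poincar\'e, Sobolev or logarithmic Sobolev inequality on $(\P^n,g_{FS},\nu_{FS})$ holds on $(X,g,\nu)$ with the same constants.

(iii) $\lambda_j(g)\ge\lambda_j(g_{FS})$ for all $j$.
\end{corollary}
{\it Proof of Corollary \ref{c2}:} For (i), take $A'=T^{-1}(A)$ and note that $T(A'_r)\subset A_r$. If $f$ is a smooth function on $X$, then $f\circ T$ has the same distribution as $f$, and $|\nabla(f\circ T)|\le|\nabla f|\circ T$. This gives (ii), and (iii) follows by the min-max principle. Q.E.D.

By the same proof, the spheres of Theorem \ref{t3} satisfy these three comparisons with the round sphere.

\end{document}
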